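# Equivariant and uniform normal smoothings of strict hyperbolizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontaneda proved that the Charney–Davis hyperbolization $K_X$ of a smooth cube manifold $K$ has a normal smooth structure. We show that this structure can be chosen invariant under any proper group of smooth cubical symmetries. When there is no group, it can be built from a finite list of local models depending only on the dimension and the valence. We then give an explicit invariant metric of curvature $-1+O(1/w)$, where $w$ is the width of $X$. It follows that Riemannian hyperbolization holds for all smooth finite group actions on closed manifolds. It also holds for all smooth $n$-manifolds, compact or not, with a single piece depending only on $n$ and the pinching.

## 1. Known and new results

Strict hyperbolization [CD] replaces the cubes of a cube complex $K$ by faces of a hyperbolic manifold with corners $X$, producing a space $K_X$. The best previous results on smoothing $K_X$ are the following.

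* Ontaneda [O1, O2] proved that if $K$ is a smooth cubulation of $M$, then $K$ and $K_X$ have normal smooth structures, and the first is diffeomorphic to $M$. If $K$ folds onto a cube, then $K_X$ embeds in $M\times X$ with trivial normal bundle.
* For closed $M$ and $\varepsilon>0$, Ontaneda [O3] put a metric with curvature in $[-1-\varepsilon,-1]$ on $K_X$. The piece $X$ must be wide enough in terms of $K$ and $\varepsilon$.
* Bustamante, Reyes and Riolo [BRR] constructed stably parallelizable pieces with connected faces. For these the hyperbolization map is stably tangential.
* For the non-Riemannian, locally CAT(0) hyperbolization of [DJ], the stable tangential isomorphism is known to be equivariant [Bu, Lemma 2.1].

The charts in [O1] come from the product structure and $h$-cobordism theorems, and need not respect any symmetry of $K$. The construction in [O3] uses a finite complex and a piece that depends on it. We remove these limitations. The terms below are defined in §2. Throughout, $n\ge2$ and $M$ has no boundary.

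**Theorem A.** *Let $K$ be a smooth cubulation of an $n$-manifold $M$, compact or not. Let a group $G$ act smoothly on $M$ and cubically on $K$, with finite cube stabilizers. Then $K$ has a compatible $G$-invariant family of link smoothings with the following properties.*

1. *With its normal smooth structure, $K$ is $G$-diffeomorphic to $M$.*
2. *The normal atlas of every hyperbolization $K_X$ is smooth and $G$-invariant.*
3. *If $K_X$ is folded, it embeds smoothly and equivariantly in $M\times X$ with normal bundle $K_X\times\mathbb R^{\dim X}$. Here $G$ acts trivially on $X$ and on $\mathbb R^{\dim X}$.*
4. *If $G=1$ and every vertex lies on at most $\Delta$ edges, then the types of all cubes lie in a finite set depending only on $n$ and $\Delta$.*

For $G=1$, parts (2) and (3) give the Main Theorem and Addendum of [O2]. Our proof of (1)–(3) uses no smoothing theory and is the same in every dimension.

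**Theorem B.** *For each $n$ and each finite set $\mathcal T$ of types there is a constant $\Lambda$ with the following property. Let the cube $n$-manifold $K$ have a compatible $G$-invariant family of link smoothings with types in $\mathcal T$, and let $X$ have width $w\ge\Lambda$. Then the normal smooth structure of $K_X$ carries a complete $G$-invariant Riemannian metric with*
$$|\sec+1|\le \Lambda/w .$$
*On the interior of each $n$-dimensional face of $K_X$, this metric is $\Lambda$-bilipschitz to the hyperbolic one.*

**Theorem C.** *Let $\varepsilon>0$ and let $M$ be a smooth $n$-manifold. Assume either that*

(a) *$M$ is closed and a finite group $G$ acts smoothly on it, or that*

(b) *$M$ is arbitrary and $G=1$.*

*Then there are a complete Riemannian $n$-manifold $N$ with curvature in $[-1-\varepsilon,-1]$, an isometric $G$-action on $N$, and a proper smooth $G$-map $F:N\to M$ such that:*

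1. *$TN\oplus\mathbb R^{n+1}\cong F^*TM\oplus\mathbb R^{n+1}$ as $G$-bundles;*
2. *$F$ is properly $G$-bordant over $M$ to the identity;*
3. *for every subgroup $H\le G$, the map $N^H\to M^H$ is bijective on components and surjective on homology with any coefficients.*

*In case* (b), *$N=K_X$ for a piece $X$ depending only on $n$ and $\varepsilon$.*

In particular, every smooth finite group action on a closed manifold of dimension at least two is equivariantly bordant to an isometric action on an arbitrarily pinched negatively curved manifold.

What is new is the equivariance in all three theorems, the finiteness statement A(4), the uniform bound $\Lambda/w$, the single piece in C(b), and the case of arbitrary open manifolds. We do not use the results of [O1–O3], so we also obtain a short new proof of Riemannian hyperbolization.

Several ideas are borrowed. Section 3 adapts Thom–Mather control data [Ma] and Moser's path method. Section 4 uses the fibre product of [DJ, CD] and Ontaneda's idea of lifting a reparametrization of the cube to $X$. Section 5 rests on slow interpolation of metrics, as in [GT, FJ, O3].

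## 2. Definitions

### Link smoothings

Cube complexes are locally finite, and two cubes meet in a common face or not at all. A *smooth cubulation* identifies $K$ with $M$ so that each closed cube is smoothly embedded. We write $\sigma^\circ$ for an open cube and $K^{(k)}$ for the $k$-skeleton.

A cube $\tau\ge\sigma$ is a product $\sigma\times[0,1]^{\tau/\sigma}$ with $\sigma=\sigma\times0$, where $\tau/\sigma$ is the set of directions of $\tau$ normal to $\sigma$. The orthants $[0,\infty)^{\tau/\sigma}$ form a cone $C_\sigma$, whose unit sphere $L_\sigma$ is the link. The open star $\operatorname{st}\sigma=\bigcup_{\tau\ge\sigma}\tau^\circ$ is an open subset of $\sigma^\circ\times C_\sigma$, with points written $(x,y)$. The part of $C_\sigma$ where the coordinates in $\tau/\sigma$ are positive is $(0,\infty)^{\tau/\sigma}\times C_\tau$.

A *link smoothing* is a homeomorphism $h_\sigma:C_\sigma\to V_\sigma$ onto a Euclidean space with $|h_\sigma(y)|=|y|$ and $h_\sigma(ry)=rh_\sigma(y)$ for $r\ge0$. It is the cone on the inverse of a link smoothing in the sense of [O2]. Its *normal chart* is $H_\sigma(x,y)=(x,h_\sigma(y))$, defined on $\operatorname{st}\sigma$.

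A family $(h_\sigma)$ is *compatible* if, for all $\sigma<\tau$, the map
$$t_{\sigma\tau}:(0,\infty)^{\tau/\sigma}\times V_\tau\to V_\sigma,\qquad t_{\sigma\tau}(z,v)=h_\sigma(z,h_\tau^{-1}v),$$
is a diffeomorphism onto an open set. This map is homogeneous and preserves norms.

Near $\tau^\circ$ we have $H_\sigma=(\mathrm{id}\times t_{\sigma\tau})H_\tau$. So the charts of a compatible family form a smooth atlas, which defines the *normal smooth structure* on $K$.

The family is *$G$-invariant* if $h_{\gamma\sigma}\,\gamma\,h_\sigma^{-1}$ is linear for all $\sigma$ and all $\gamma\in G$. The *type* of $\sigma$ is the class of $(C_\sigma,(h_\tau)_{\tau\ge\sigma})$ up to isomorphisms of the orthant complex $C_\sigma$ and linear isometries of the spaces $V_\tau$.

**Lemma 1** (compare [O2, Proposition 1.3.4]). *Give $K-K^{(k)}$ a smooth structure. Suppose each cube $\tau$ of dimension $>k$ has a link smoothing such that $H_\tau$ is a smooth chart near $\tau^\circ$. Then $H_\tau$ is a smooth chart on all of $\operatorname{st}\tau$, and these link smoothings are compatible.*

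*Proof.* Let $\tau<\tau'$. By hypothesis $t_{\tau\tau'}$ is a local diffeomorphism at $(z,0)$ for all small $z$, hence for all $z$ by homogeneity. So $H_\tau=(\mathrm{id}\times t_{\tau\tau'})H_{\tau'}$ is a local diffeomorphism at every point of $\tau'^\circ$. Thus $H_\tau$ is a chart on $\operatorname{st}\tau$. It follows that $t_{\tau\tau'}$ is a local diffeomorphism at all small $(z,v)$, and hence everywhere by homogeneity. ∎

### Hyperbolizations

A *piece* $X$ of dimension $\nu\geq n$ is a compact hyperbolic manifold with corners whose facets are totally geodesic and meet orthogonally. Its faces $X_\sigma$, possibly disconnected, are indexed by the faces of $\square^\nu=[0,1]^\nu$, with $\dim X_\sigma=\dim\sigma$ and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$. Charney–Davis pieces are examples.

For $\sigma<\tau$, $p\in X_\sigma$ and $y\in[0,\infty)^{\tau/\sigma}$, let $(p,y)\in X_\tau$ be the point at distance $\operatorname{arsinh}|y|$ along the normal geodesic from $p$ in direction $y$. We say that $X$ has *width $w$* if these *Fermi coordinates* always define an open embedding of $X_\sigma\times\{|y|<\sinh w\}$ in $X_\tau$. Every piece has some positive width.

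Locally, in the hyperboloid model, $(p,y)$ is the point
$$\big(\sqrt{1+|y|^2}\;p,\ y\big).\tag{2.1}$$
So each $y_e$ is the hyperbolic sine of the distance to a facet. For $\sigma<\tau$, the Fermi coordinates about $X_\sigma$ and about $X_\tau$ are related by
$$(p,(z,y))\ \longleftrightarrow\ \big((p,\,z/\sqrt{1+|y|^2}),\ y\big),\qquad z\in[0,\infty)^{\tau/\sigma}.\tag{2.2}$$

A *hyperbolization* $K_X$ replaces each cube $\sigma$ of $K$ by a copy $X_\sigma$ of a face of $X$ of the same dimension. The copies are glued by face-preserving isometries in the pattern of $K$. We always assume that the $G$-action lifts to an action by isometries $X_\sigma\to X_{\gamma\sigma}$.

The main example comes from a $G$-invariant cubical map $c:K\to\square^\nu$ that is isometric on each cube. Take $X_\sigma$ to be a copy of $X_{c(\sigma)}$; the action then lifts canonically. We call this hyperbolization *folded*.

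Let $U_\sigma\subset K_X$ be the open set of points $(p,y)\in X_\sigma^\circ\times C_\sigma$ with $|y|<\sinh w$. The *normal chart* on $U_\sigma$ is $(p,y)\mapsto(p,h_\sigma(y))$. It differs from the chart of [O2] only by a radial diffeomorphism of the second factor.

## 3. Normal smoothings of $K$

We repeatedly pull back the smooth structure of $M$ by $G$-homeomorphisms of $K$. Every structure obtained is therefore $G$-diffeomorphic to $M$. An upward induction first makes the projections to cubes, and the squared distances from them, smooth. A downward induction then produces the link smoothings.

### 3.1 Control maps

Fix a smooth homeomorphism $u$ of $[0,1]$ with $u'>0$ on $(0,1)$, $u(t)=t^2$ near $0$, and $u(1-t)=1-u(t)$. Apply it coordinatewise on cubes, and define
$$P_\sigma:\operatorname{st}\sigma\to\operatorname{aff}(\sigma)\times\mathbb R,\qquad P_\sigma(x,y)=(u(x),|y|^2).$$
For $\rho<\sigma=\rho\times[0,1]^{\sigma/\rho}$, let $\ell_{\rho\sigma}$ be the affine map $(a,b,s)\mapsto(a,s+\sum_e b_e)$. Then $\ell_{\rho\rho'}\ell_{\rho'\sigma}=\ell_{\rho\sigma}$, and
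$$P_\rho=\ell_{\rho\sigma}P_\sigma\quad\text{on }O_\rho\cap\operatorname{st}\sigma\tag{3.1}$$
for a small open neighbourhood $O_\rho\subset\operatorname{st}\rho$ of $\rho^\circ$.

We require points of $O_\rho$ to be closer to $\rho$ than to any cube not containing $\rho$. Then $O_\rho\cap O_{\rho'}=\emptyset$ unless one cube is a face of the other. Choose also neighbourhoods $B_\rho\subset O_\rho$ of $\rho^\circ$ that are closed in $\operatorname{st}\rho$. These choices are made $G$-invariantly, and we shrink them when needed. They have the following property.

$(*)$ For $p\in\sigma^\circ$, the faces $\rho<\sigma$ with $p\in B_\rho$ form a chain. Some neighbourhood of $p$ lies in $O_\rho$ for these faces and misses $B_\rho$ for all other $\rho<\sigma$.

Call $\sigma$ *tame* for a smooth structure on $K$ if:

* $\sigma^\circ$ is smoothly embedded;
* $P_\sigma$ is smooth near $\sigma^\circ$;
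* $|y|^2$ has positive definite normal Hessian along $\sigma^\circ$.

A *tube* is a set $\{|y|\le\delta(x)\}\subset O_\sigma$, where $\delta$ is a smooth positive $G_\sigma$-invariant function on $\sigma^\circ$ tending to $0$ at $\partial\sigma$. Its union with $\partial\sigma$ is compact. Every neighbourhood of $\sigma^\circ$ contains a tube.

A *$\sigma$-move* is a $G_\sigma$-homeomorphism $\phi$ of $\operatorname{st}\sigma$ that is the identity on $\sigma^\circ$ and outside a tube, and satisfies $P_\rho\phi^{\pm1}=P_\rho$ near $\rho^\circ$ for each $\rho<\sigma$.

The preimages under $P_\rho$ of neighbourhoods of $(u(x),0)$ form a neighbourhood basis at $x\in\rho^\circ$. So a move extends by the identity to a homeomorphism of $K$. Pulling back by it preserves the tameness of all cubes of smaller dimension.

Tubes of distinct $k$-cubes are disjoint. At each step below we construct a move for one $k$-cube in each orbit, transport it by $G$, and pull back by all these moves at once.

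### 3.2 The upward induction

**Proposition 2.** *After pulling back by a $G$-homeomorphism, every cube is tame.*

*Proof.* Assume that the cubes of dimension $<k$ are tame, and that $\tau-K^{(k-1)}$ is smoothly embedded for every cube $\tau$. This holds for $k=0$, and for $k=n$ it gives the proposition. Let $\dim\sigma=k<n$. Shrink $O_\rho$ so that $P_\rho$ is smooth on it for all $\rho<\sigma$.

*Step 1.* We construct a smooth $G_\sigma$-map $Q$ from a neighbourhood of $\sigma^\circ$ to $\operatorname{aff}(\sigma)\times\mathbb R$ such that:

* (i) $Q=P_\sigma$ on $\sigma^\circ$;
* (ii) the last component of $Q$ has zero differential and positive definite normal Hessian along $\sigma^\circ$;
* (iii) $\ell_{\rho\sigma}Q=P_\rho$ at all points of $B_\rho$ where $Q$ is defined, for every $\rho<\sigma$.

These conditions are preserved by partitions of unity and by averaging over $G_\sigma$. So it suffices to work near one point $p\in\sigma^\circ$, in a neighbourhood as in $(*)$.

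A local map $(a,b,s)$ satisfying (i) and (ii) exists because $\sigma^\circ$ is a submanifold. If the chain in $(*)$ is empty, we are done. Otherwise let $\rho$ be its largest element, and write $P_\rho=(a',s')$. Replace $a$ by $a'$, and replace one coordinate $b_e$ by $s'-s-\sum_{e'\ne e}b_{e'}$. By (3.1) this changes nothing on $\sigma^\circ$. It gives (iii) for $\rho$, and hence, by (3.1), for the rest of the chain.

*Step 2.* Put $Q_t=(1-t)P_\sigma+tQ$ for $t\in[0,1]$, and write $y=r\omega$ with $\omega\in L_\sigma$. For $\omega$ in any closed simplex of $L_\sigma$, the embedding hypothesis and (i), (ii) give
$$Q_t=(p_t,\ r^2m_t).$$
Here $p_t$ and $m_t$ are smooth in $(t,x,r,\omega)$ up to $r=0$. At $r=0$ we have $p_t=u(x)$ and $m_t>0$.

We look for a vector field $\xi_t=a\cdot\partial_x+b\,r\partial_r$ with $\xi_tQ_t=Q_0-Q_1$. After its last equation is divided by $r^2$, this is a linear system for $(a,b)$ with smooth coefficients. At $r=0$ it reads
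$$\begin{pmatrix}Du&0\\ \partial_xm_t&2m_t\end{pmatrix}\begin{pmatrix}a\\ b\end{pmatrix}=\begin{pmatrix}0\\ m_0-m_1\end{pmatrix}.$$
So it has a unique solution on a small tube, and $\xi_t=0$ at $r=0$. By uniqueness the solutions for different simplices agree, and $\xi_t$ is $G_\sigma$-invariant. Multiply $\xi_t$ by a function of $r/\delta(x)$ that equals $1$ near $0$ and vanishes beyond $1/2$.

*Step 3.* On $B_\rho$ we have $\ell_{\rho\sigma}Q_t=P_\rho$ for all $t$. Hence $\xi_tP_\rho=0$ in the interior of $B_\rho$. Each point of $\rho^\circ$ has an open neighbourhood in $B_\rho$ that is a union of compact fibres of $P_\rho$. A trajectory in $\operatorname{st}\sigma$ that meets this neighbourhood stays in one fibre, and that fibre is disjoint from $\rho^\circ$. So no trajectory accumulates on $\partial\sigma$.

The flow therefore exists in both directions on $[0,1]$, and its time-one map $\phi$ is a $\sigma$-move. It fixes $\omega$ and restricts to a diffeomorphism of $\tau-\sigma$ for each cube $\tau$.

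Near $\sigma^\circ$ the value of $Q_t$ is constant along trajectories, so $P_\sigma=Q\phi$ there. Thus $\sigma$ is tame for the pulled-back structure, and the inductive hypothesis holds for $k+1$. ∎

### 3.3 The downward induction: proof of A(1)

Assume that all cubes of dimension $\le k$ are tame. Assume also that the cubes $\tau$ of dimension $>k$ have $G$-invariant link smoothings such that $H_\tau$ is a chart near $\tau^\circ$. Proposition 2 gives this for $k=n-1$.

Let $\dim\sigma=k$, and let $x_0$ be the centre of $\sigma$. By Lemma 1, the maps $\mathrm{id}\times h_\tau$ for $\tau>\sigma$ form a smooth atlas on $C_\sigma-0$. In this atlas dilations are smooth and $|y|$ is a submersion. So $L_\sigma$ is a smooth manifold, and $\operatorname{st}\sigma-\sigma^\circ$ is an open subset of the smooth product $\sigma^\circ\times(0,\infty)\times L_\sigma$.

Choose an invariant tubular neighbourhood of $\sigma^\circ$. Trivialize the normal bundle by parallel transport along segments from $x_0$, using an invariant connection. This gives an equivariant normal coordinate $v$ with values in an orthogonal $G_\sigma$-representation $V$.

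By tameness, the projection $x$ is a smooth retraction onto $\sigma^\circ$, so $(x,v)$ is a chart near $\sigma^\circ$. Taylor's formula gives $|y|^2=\langle B(x,v)v,v\rangle$, where $B$ is smooth, symmetric, equivariant, and positive definite near $v=0$. Then
$$\mu=(x,\ B(x,v)^{1/2}v)$$
is an equivariant chart near $\sigma^\circ$ whose second component has norm $|y|$. On a small tube it therefore has the form
$$\mu(x,r\omega)=(x,\ r\,k_{x,s}(\omega)),\qquad s=r/\delta(x).$$
Here $k_{x,s}:L_\sigma\to S(V)$ is a smooth family of diffeomorphisms onto the unit sphere, parametrized by the convex set $\sigma^\circ\times(0,1)$.

Choose a smooth $\beta:(0,1)\to[0,1]$ that is $0$ for $s\le1/4$ and $1$ for $s\ge1/2$. Put
$$j(x,s)=(1-\beta(s))(x_0,\tfrac12)+\beta(s)(x,s),\qquad \mu'(x,r\omega)=(x,\ r\,k_{j(x,s)}(\omega)).$$
The map $\phi=\mu^{-1}\mu'$, extended by the identity, is an equivariant homeomorphism preserving $P_\sigma$. By (3.1) it is a $\sigma$-move. It is a diffeomorphism off $\sigma$, so pulling back by it does not change the structure on $K-K^{(k)}$.

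In the new structure, $\mu\phi=\mu'$ is a chart near $\sigma^\circ$. There it equals $H_\sigma$ for the equivariant link smoothing
$$h_\sigma(r\omega)=r\,k_{x_0,1/2}(\omega).$$
This completes the inductive step. After the step $k=0$, Lemma 1 shows that the family is compatible and that the final structure is its normal structure. ∎

### 3.4 Finitely many types: proof of A(4)

We use the fact that $\operatorname{Diff}(S^{m-1})$ has finitely many pseudo-isotopy classes for every $m$. Indeed, the orientation-preserving classes form the group $\Gamma_m$. It vanishes for $m\le4$ (see [Ce]), and for $m\ge5$ it is the finite group of homotopy $m$-spheres [S, KM].

Let $G=1$. In the induction of §3.3, suppose that the cubes of dimension $>k$ have types in a finite set depending only on $n$ and $\Delta$. For a $k$-cube $\sigma$, the orthant complex $C_\sigma$ has at most $\Delta$ edges. So there are finitely many possibilities for $(C_\sigma,(h_\tau)_{\tau>\sigma})$.

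Each possibility determines the smooth manifold $L_\sigma$. For each, fix once and for all one diffeomorphism $L_\sigma\to S^{n-k-1}$ in every pseudo-isotopy class. It suffices to make a further move that changes $h_\sigma$ into the cone $h'_\sigma$ on the chosen representative of its class.

A pseudo-isotopy gives a homeomorphism $\Theta$ of $V$ that is a diffeomorphism off $0$, is the identity for $|v|\ge1/2$, and equals $h'_\sigma h_\sigma^{-1}$ near $0$. It need not preserve norms, so we apply it along tilted fibres.

Choose a smooth vector field $\zeta$ on $\sigma^\circ$ such that
$$D\ell_{\rho\sigma}(\zeta(x),0)=(0,1)\quad\text{whenever }\rho<\sigma\text{ and }x\in B_\rho.$$
Locally, a coordinate vector normal to the largest face in $(*)$ works, and a partition of unity patches these choices. Put
$$\tilde a(x,y)=u(x)+|y|^2\zeta(x).$$
By (3.1), $P_\rho=\ell_{\rho\sigma}(\tilde a,0)$ at all points of $\operatorname{st}\sigma$ near $\rho^\circ$.

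With $v=h_\sigma(y)$, the pair $(\tilde a,v)$ is a chart near $\sigma^\circ$. In this chart define
$$\phi(\tilde a,v)=\big(\tilde a,\ \delta(\tilde a)\,\Theta(v/\delta(\tilde a))\big).$$
Take the smooth positive function $\delta$ so small that the discs $\{\tilde a\}\times\{|v|\le\delta(\tilde a)\}$ lie in a tube inside the chart, and their diameters in $K$ tend to $0$ as $\tilde a\to\partial\sigma$. Since $\phi$ preserves these discs, it is a $\sigma$-move. It is a diffeomorphism off $\sigma$.

Near $\sigma^\circ$, the map $\phi$ agrees with $(x,y)\mapsto(x,h_\sigma^{-1}h'_\sigma y)$, because the latter also preserves $\tilde a$ and has the same effect on $v$. So $H_\sigma\phi=\mathrm{id}\times h'_\sigma$ is a chart of the new structure near $\sigma^\circ$. ∎

## 4. The smooth manifold $K_X$

**Proof of A(2).** Every point of $U_\sigma$ lies in $X_\tau^\circ$ for some $\tau\ge\sigma$. Near that point, by (2.2), the transition from the chart of $\tau$ to the chart of $\sigma$ is
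$$((p,z),v)\mapsto\big(p,\ t_{\sigma\tau}(\sqrt{1+|v|^2}\,z,\ v)\big).$$
This is a local diffeomorphism, so the atlas is smooth. In these charts each element of $G$ acts by an isometry in $p$ and a linear isometry in $v$. ∎

From now on, fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$.

**Proof of A(3).** Let $c:K\to\square^\nu$ be the folding map.

*Step 1: a map to the cube.* Reflecting $X$ in its facets gives a closed hyperbolic manifold made of $2^{2\nu}$ copies of $X$. In it, each facet $X_\alpha$ extends to a separating totally geodesic hypersurface $Y_\alpha$. Let $s_\alpha$ be the hyperbolic sine of the signed distance to $Y_\alpha$, so that $X=\{s_\alpha\ge0\text{ for all }\alpha\}$.

For small $\eta>0$ put $X^+=\{s_\alpha>-\eta\text{ for all }\alpha\}$. This is an open thickening of $X$, and normal bundles are taken in $M\times X^+$. Take $\eta$ so small that, at each point of $X^+$, the functions $s_\alpha$ with value at most $4\eta$ are smooth, have independent differentials, and include no pair from opposite facets.

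Let $\lambda$ be smooth and nondecreasing, with $\lambda(s)=s$ for $s\le\eta$ and $\lambda(s)=1/2$ for $s\ge2\eta$. Write $(i,0)$ and $(i,1)$ for the facets $x_i=0$ and $x_i=1$ of $\square^\nu$, and put
$$f_i=\tfrac12+\lambda(s_{i,0})-\lambda(s_{i,1}).$$
Then $f:X^+\to(-\eta,1+\eta)^\nu$ is smooth and proper, and $f^{-1}(\sigma^\circ)=X_\sigma^\circ$ for each face $\sigma$ of $\square^\nu$.

Let $q:K_X\to X$ be the natural map. Define $F:K_X\to K$ by $F(X_\sigma)\subset\sigma$ and $cF=fq$. Then $(F,q)$ identifies $K_X$ with $\{(k,x):c(k)=f(x)\}$.

*Step 2: a smooth fibre product.* Choose a smooth nondecreasing $\kappa:\mathbb R\to[0,1]$ with $\kappa(t)=0$ for $t\le\eta/4$, $\kappa(t)=t$ on $[\eta/2,1-\eta/2]$, and $\kappa(1-t)=1-\kappa(t)$. Apply it coordinatewise. Near each open cube of $K$, the map $\kappa c$ is independent of the normal coordinate. So it is smooth for the normal structure.

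Let $Z$ be the zero set of the $G$-invariant map
$$K\times X^+\to\mathbb R^\nu,\qquad (k,x)\mapsto\kappa c(k)-f(x).$$
Zero is a regular value. Indeed, at a point of $Z$, the coordinates $i$ with $\eta/2<c_i(k)<1-\eta/2$ can be varied one at a time inside the open cube containing $k$. For the remaining $i$, the differentials $df_i=\pm ds_\alpha$ are independent.

So $Z\subset K\times X$ is a smooth $n$-manifold with normal $G$-bundle $Z\times\mathbb R^\nu$. It remains to find a $G$-diffeomorphism $K_X\to Z$.

*Step 3: lifting $\kappa$.* For a set $S$ of facets put
$$m_S=\prod_{\beta\in S}\chi(s_\beta/\eta)\prod_{\beta\notin S}\big(1-\chi(s_\beta/\eta)\big).$$
These functions sum to $1$. Near the support of $m_S$, let $(W^S_\alpha)_{\alpha\in S}$ be the basis of $\operatorname{span}\{\nabla s_\beta:\beta\in S\}$ dual to $(ds_\beta)_{\beta\in S}$. On $\{s_\alpha<\eta\}$ put $W_\alpha=\sum_Sm_SW_\alpha^S$. Then $ds_\beta(W_\alpha)=\delta_{\alpha\beta}$ wherever $s_\beta\le2\eta$.

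Take a bump function $b$ supported in $(-\eta,\eta)$ and equal to $1$ on $[-\eta/2,\eta/2]$. Put
$$E_i=b(s_{i,0})W_{i,0}-b(s_{i,1})W_{i,1}.$$
Then $Df(E_i)=(b(f_i)+b(1-f_i))e_i$. Since $f$ is proper, constant linear combinations of the $E_i$ are complete vector fields.

For $a\in\mathbb R^\nu$, let $T(x,a)$ be the image of $x$ under the time-one flow of $\sum_i(a_i-f_i(x))E_i$, with the coefficients held constant. The map $T$ is smooth. Suppose that for each $i$ the numbers $a_i$ and $f_i(x)$ are equal, or lie within $\eta/2$ of the same endpoint of $[0,1]$. Then
$$f(T(x,a))=a,\qquad T(T(x,a),f(x))=x.$$
Put $\Pi(x)=T(x,\kappa f(x))$. These identities show that
$$\Phi=(F,\Pi q):K_X\to Z$$
is an equivariant bijection, with inverse $(k,x)\mapsto(k,T(x,c(k)))$.

*Step 4: $\Phi$ is a diffeomorphism.* Let $\sigma$ be a proper face of $\square^\nu$, and put $Y_\sigma=\bigcap_{\alpha\ge\sigma}Y_\alpha$. Near $Y_\sigma$, the Fermi coordinate is $y=(s_\alpha)_{\alpha\ge\sigma}$.

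Orthogonal transformations of $y$ are isometries. For $\eta$ small, (2.1) shows that they preserve each other function $s_\beta$ where it is less than $4\eta$. Hence, near $Y_\sigma$, they preserve the weights $m_S$, and also $f_j$ and $E_j$ for the directions $j$ along $\sigma$. They transform the fields $(W_\alpha)_{\alpha\ge\sigma}$ in the same way as the fields $\partial/\partial y_\alpha$.

For $x=(p,y)$ near $X_\sigma^\circ$, the point $\Pi(x)$ is obtained by flowing along
$$-\sum_{\alpha\ge\sigma}y_\alpha W_\alpha+\sum_j\big(\kappa f_j(x)-f_j(x)\big)E_j .$$
At time $t$ the normal coordinate is $(1-t)y$, so the trajectory stays near $Y_\sigma$ and ends on it. The construction commutes with orthogonal transformations of $y$, and these fix $Y_\sigma$ pointwise. So $\Pi(p,y)$, like $f_j(p,y)$, depends only on $p$ and $|y|$. By Whitney's theorem on even functions [W], both are smooth functions of $(p,|y|^2)$.

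Consequently, in the normal charts near any open face $X_\sigma^\circ$ of $K_X$,
$$F(p,v)=(\bar f(p,|v|^2),\,v),\qquad \Pi q(p,v)=\bar\Pi(p,|v|^2),$$
with $\bar f$ and $\bar\Pi$ smooth. So $\Phi$ is smooth.

The first formula shows that, at a point of $X_\sigma^\circ$, the kernel of $D\Phi$ is tangent to $X_\sigma^\circ$. On $X_\sigma^\circ$ we have $q=T(\Pi q,cF)$, and $q$ is an embedding there, so the kernel is zero. Thus $\Phi$ is a bijective immersion between $n$-manifolds, hence a diffeomorphism. Finally, identify $K$ with $M$ by A(1). ∎

## 5. The metric: proof of Theorem B

Each normal chart carries a hyperbolic metric. We glue these metrics by a slowly varying partition of unity. Put $R=w/(5n)$ and assume $R\ge1$. All implied constants depend only on $n$ and $\mathcal T$.

### 5.1 Transition maps

**Lemma 3.** *Let $\sigma<\tau$, and consider a point $(z,v)$ with $|v|\le\sqrt n\,m$, where $m=\min_ez_e$. At this point,*
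$$\|(Dt_{\sigma\tau})^{-1}\|=O(1),\qquad \|D^jt_{\sigma\tau}\|=O(m^{1-j})\quad(j=1,2,3).$$

*Proof.* Order the coordinates so that $z_1\ge\dots\ge z_l$. Let $\sigma=\sigma_0<\dots<\sigma_l=\tau$ be the chain that adds these directions in order. Then $t_{\sigma\tau}(z,v)=v_0$, where
$$v_l=v,\qquad v_{i-1}=t_{\sigma_{i-1}\sigma_i}(z_i,v_i).$$
Norms are preserved, so $|v_i|^2=z_{i+1}^2+\dots+z_l^2+|v|^2\le2nz_i^2$. Each factor is therefore evaluated in the cone over the compact set $\{1\}\times\{|v|\le\sqrt{2n}\}$.

The factors are homogeneous diffeomorphisms onto open sets, and up to linear isometries they come from a finite list. So the $i$-th factor satisfies the stated bounds with $z_i\ge m$ in place of $m$. The chain rule finishes the proof. ∎

### 5.2 The partition of unity

Let $\theta$ be an $n$-cube. For a facet $\alpha$ of $\theta$, let $d_\alpha$ be the distance in $X_\theta$ to $X_\alpha$. The set $\{d_\alpha<w\}$ is a collar $X_\alpha\times[0,w)$. Since facets are totally geodesic and orthogonal, it meets any other facet $X_\beta$ in $X_{\alpha\cap\beta}\times[0,w)$. In particular, opposite facets are at distance at least $w>8R$. We also have:

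$(**)$ If $d_\alpha(x)\le4R$ for all facets $\alpha\ge\rho$, then $x$ is within $4nR<w$ of $X_\rho$.

To see this, let $\alpha,\beta\ge\rho$. A shortest path from $x$ to $X_\beta$ stays in the collar of $X_\alpha$. There the projection to $X_\alpha$ preserves faces and does not increase length. So projecting $x$ to $X_\alpha$ does not increase $d_\beta$. At most $n$ successive projections reach $X_\rho$, and each moves the point by at most $4R$.

On $X_\theta$ define
$$\varphi_\sigma=\prod_{\alpha\ge\sigma}\chi(d_\alpha/R)\prod_{\alpha\not\ge\sigma}\big(1-\chi(d_\alpha/R)\big)$$
for $\sigma\le\theta$, and put $\varphi_\sigma=0$ for all other $\sigma$. The sets $\{\alpha:\alpha\ge\sigma\}$ are exactly the sets of facets containing no opposite pair. Hence $\sum_\sigma\varphi_\sigma=1$.

Consider these functions near $X_\tau^\circ$, for $\tau\le\theta$, in Fermi coordinates $(p,y)$. The factor $\chi(d_\alpha/R)$ equals $1$ if $\alpha\ge\tau$, and equals $0$ if $\alpha\cap\tau=\emptyset$. For every other $\alpha$, (2.2) gives
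$$\sinh d_\alpha=\sqrt{1+|y|^2}\,\sinh d_{X_\tau}(p,X_{\alpha\cap\tau})$$
wherever $d_\alpha<4R$. So $\varphi_\sigma$ is a smooth function of $(p,|y|^2)$ that does not depend on $\theta$.

Thus $(\varphi_\sigma)$ is a smooth, locally finite, $G$-equivariant partition of unity on $K_X$. By $(**)$, the support of $\varphi_\sigma$ is a compact subset of $U_\sigma$.

### 5.3 The metric

In the normal chart $(p,v)$ on $U_\sigma$, put
$$g_\sigma=(1+|v|^2)\,g_{X_\sigma}+|dv|^2-\big(d\sqrt{1+|v|^2}\big)^2.$$
This is the hyperbolic metric induced locally by (2.1), with $v$ in place of $y$. Define
$$g=\sum_\sigma\varphi_\sigma\,g_\sigma .$$
This is a smooth $G$-invariant Riemannian metric.

On $X_\theta^\circ\cap U_\sigma$, use polar coordinates about $X_\sigma$. The metrics $g_\sigma$ and $g_\theta$ differ only in their angular parts, which are related by $t_{\sigma\theta}$. By Lemma 3 with $v=0$, they are uniformly bilipschitz. Hence so are $g$ and the hyperbolic metric $g_\theta$.

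For completeness of $g$ we may assume that $K$ is connected. Let $a_\sigma$ be the distance in $K$ from $\sigma$ to a base point. The function $\sum a_\sigma\varphi_\sigma$ is smooth and proper. Its gradient is uniformly bounded on the sets $X_\theta^\circ$, since $\sum d\varphi_\sigma=0$ and $a_\sigma$ varies by at most $\sqrt n$ over the faces of a cube. By continuity the gradient is bounded everywhere, so $g$ is complete.

### 5.4 Curvature

By continuity it suffices to estimate the curvature at a point $x\in X_\theta^\circ$. Define faces $\rho\le\tau$ of $\theta$ by
$$\rho=\bigcap\{\alpha:d_\alpha(x)\le4R\},\qquad\tau=\bigcap\{\alpha:d_\alpha(x)\le R\},$$
where an empty intersection means $\theta$. Near $x$ we have $\varphi_\sigma=0$ unless $\rho\le\sigma\le\tau$. By $(**)$, $x\in U_\sigma$ for all such $\sigma$. If $\rho=\tau$, then $g$ is hyperbolic near $x$. So assume $\rho<\tau$.

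Take Fermi coordinates $(p,(z,y))$ about $X_\rho$, with $z\in(0,\infty)^{\tau/\rho}$ and $y\in C_\tau$, and put $v=h_\tau(y)$. Then $(p,z,v)$ are smooth coordinates. At $x$,
$$\min_e z_e>\sinh R,\qquad |v|\le\sqrt n\,\sinh R.\tag{5.1}$$
For $\rho\le\sigma\le\tau$, let $T_\sigma=\mathrm{id}\times t_{\sigma\tau}$, where the identity acts on the coordinates in $\sigma/\rho$, and $T_\tau=\mathrm{id}$.

Write $(z,v)=\omega\sinh r$, with $\omega$ in the unit sphere of $\mathbb R^{\tau/\rho}\times V_\tau$. Each $T_\sigma$ is homogeneous and preserves norms. So (2.1) and (2.2) give
$$g_\sigma=dr^2+\cosh^2r\;g_{X_\rho}+\sinh^2r\;|d(T_\sigma(\omega))|^2.\tag{5.2}$$
Thus the metrics being glued differ only in the last term.

Let $x=(p_0,r_0,\omega_0)$, so that $r_0\ge R$. Introduce coordinates $(t,\xi,\zeta)$ centred at $x$ by
$$r=r_0+t,\qquad p=\exp_{p_0}(\xi/\cosh r_0),\qquad\omega=\exp_{\omega_0}(\zeta/\sinh r_0).$$
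Put $S(\zeta)=\omega\sinh r_0$. At $\zeta=0$ the derivative $DS$ is isometric, and $D^2S$ and $D^3S$ are $O(e^{-R})$. By (5.2),
$$g=dt^2+\frac{\cosh^2(r_0+t)}{\cosh^2r_0}\,J(\xi)+\frac{\sinh^2(r_0+t)}{\sinh^2r_0}\sum_\sigma\varphi_\sigma A_\sigma(\zeta).$$
Here $J$ is the metric of constant curvature $-1/\cosh^2r_0$ in normal coordinates, and $A_\sigma=|d(T_\sigma\circ S)|^2$. We estimate the 2-jets at the origin.

* Both warping factors have the 2-jet of $e^{2t}$, and $J$ has the 2-jet of $|d\xi|^2$, up to errors $O(e^{-2R})$.
* By (5.1) and Lemma 3, the matrices $A_\sigma(0)$ and their inverses are $O(1)$. The first and second derivatives of $A_\sigma$ are $O(e^{-R})$.
* The only nonconstant factors of $\varphi_\sigma$ near $x$ are of the form $\chi(R^{-1}\operatorname{arsinh}z_e)$, or one minus this. We have
$$\log z_e=\log\frac{\sinh(r_0+t)}{\sinh r_0}+\log S_e(\zeta),\qquad S_e(0)\ge1.$$
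So $\log z_e$, and hence $\operatorname{arsinh}z_e$, has bounded first and second derivatives. Therefore the first and second derivatives of $\varphi_\sigma$ are $O(1/R)$.

Put $A=\sum_\sigma\varphi_\sigma(x)A_\sigma(0)$. This is a constant positive definite form in $d\zeta$, and $A^{\pm1}=O(1)$. The 2-jet of $g$ at $x$ is within $O(1/R)$ of the 2-jet of
$$dt^2+e^{2t}\big(|d\xi|^2+A\big),$$
which has constant curvature $-1$.

These model jets lie in a fixed compact set of 2-jets of metrics. Sectional curvature is a smooth function of the 2-jet and the plane. Hence $|\sec+1|=O(1/R)=O(1/w)$ once $w$ is large. ∎

No flag condition on the links of $K$ was needed.

## 6. Proof of Theorem C

We use three known results.

* **Pieces** [BRR, Theorem D, Corollary 1.8, and the paragraph before Corollary 1.1]. In every dimension there are stably parallelizable pieces of arbitrarily large width with all faces connected. Such a piece is parallelizable, since it is connected with nonempty boundary.
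* **Equivariant triangulations** [I]. A smooth action of a finite group has an invariant smooth triangulation.
* **Bounded valence**, used only in case (b). Every smooth $n$-manifold has a complete metric with $|\sec|\le1$ and injectivity radius at least $1$ [Gr]. Such a Riemannian manifold has a smooth triangulation that is bilipschitz for the unit-edge simplicial metric, with constant depending only on $n$ ([Bo]; see also [At]). By volume comparison, the valence is bounded in terms of $n$.

Take an invariant triangulation in case (a), and one of bounded valence in case (b). Labelling barycentres by dimension folds its barycentric subdivision $G$-invariantly onto the standard $n$-simplex. Radial projection identifies this simplex with the union of the facets $x_i=1$ of $\square^{n+1}$.

Pulling back these cubes gives a smooth cubulation $K$ of $M$. It comes with a $G$-invariant map $c:K\to\square^{n+1}$ that is isometric on each cube. In case (b) the valence of $K$ is bounded in terms of $n$.

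Apply Theorem A. In case (a) there are finitely many types because $K$ is finite. In case (b) the types lie in a finite set depending only on $n$.

Choose a piece $X$ of dimension $n+1$ as above, so wide that $\delta=\Lambda/w$ satisfies $\delta<1$ and $(1+\delta)/(1-\delta)\le1+\varepsilon$. In case (b) this choice depends only on $n$ and $\varepsilon$. Let $N=K_X$, with the metric of Theorem B multiplied by $1-\delta$. Its curvature lies in $[-1-\varepsilon,-1]$.

Identify $K$ with $M$ by A(1), and let $F$ be the proper smooth $G$-map of §4. Since $TX$ is trivial, A(3) gives statement (1).

For (2), take $a$ in the interior of $\square^{n+1}$ and put
$$W=\{(k,t,x)\in M\times[0,1]\times X^+:\ (1-t)\kappa c(k)+ta-f(x)=0\}.$$
At $t=0$, zero is a regular value by §4. For $t>0$, the defining map is a submersion in the variable $a$. By parametric transversality, $W$ is a smooth $G$-manifold with boundary for almost every $a$. It is closed in $M\times[0,1]\times X$, so it is proper over $M$. Its boundary is
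$$N\ \sqcup\ \big(M\times f^{-1}(a)\big).$$
The set $f^{-1}(0)$ is a single point, and $f$ is proper and a local diffeomorphism at that point. So $f^{-1}(a)$ is a single point for $a$ near $0$. This proves (2). The defining equation also gives a $G$-isomorphism
$$TW\oplus\mathbb R^{n+1}\cong \mathrm{pr}_M^*TM\oplus\mathbb R^{n+2}.\tag{6.1}$$

For (3), note that an element of $G$ preserving a cube fixes it pointwise, because $c$ is invariant. So $K^H$ is a subcomplex, and $N^H=\bigcup_{\sigma\subset K^H}X_\sigma$. The faces $X_\sigma$ are nonempty and connected, so $N^H\to M^H$ is bijective on components.

The manifold $W^H$ is a proper bordism over $M^H$ from $N^H$ to $M^H$. Taking $H$-fixed parts in (6.1) shows that its orientation system is pulled back from $M^H$. Hence $F_*[N^H]=[M^H]$ in locally finite homology with these twisted coefficients.

By Poincaré duality, every homology class of $M^H$ has the form $e\frown[M^H]$, where $e$ is a compactly supported cohomology class. Such a class equals $F_*(F^*e\frown[N^H])$. This proves (3). ∎

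**Example.** By (1), the normal bundle of the totally geodesic submanifold $N^H$ is pulled back from that of $M^H$. Apply this to the involution $[z_0:z_1:z_2]\mapsto[-z_0:z_1:z_2]$ of $\mathbb{CP}^2$. For every $\varepsilon>0$ we obtain a closed oriented 4-manifold with curvature in $[-1-\varepsilon,-1]$ and an isometric involution. Its fixed set consists of one point and one connected totally geodesic surface of self-intersection $1$.

## References

[At] O. Attie, *Quasi-isometry classification of some manifolds of bounded geometry*, Math. Z. 216 (1994), 501–527.

[Bo] B. H. Bowditch, *Bilipschitz triangulations of riemannian manifolds*, preprint, University of Warwick.

[Bu] M. Bustamante, *Aspherical manifolds with nonvanishing tautological classes*, arXiv:2609.06345.

[BRR] M. Bustamante, E. Reyes and S. Riolo, *Stably tangential strict hyperbolization*, arXiv:2604.05956.

[Ce] J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois* ($\Gamma_4=0$), Lecture Notes in Math. 53, Springer, 1968.

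[CD] R. Charney and M. Davis, *Strict hyperbolization*, Topology 34 (1995), 329–350.

[DJ] M. Davis and T. Januszkiewicz, *Hyperbolization of polyhedra*, J. Differential Geom. 34 (1991), 347–388.

[FJ] F. T. Farrell and L. E. Jones, *Negatively curved manifolds with exotic smooth structures*, J. Amer. Math. Soc. 2 (1989), 899–908.

[Gr] R. E. Greene, *Complete metrics of bounded curvature on noncompact manifolds*, Arch. Math. 31 (1978), 89–95.

[GT] M. Gromov and W. Thurston, *Pinching constants for hyperbolic manifolds*, Invent. Math. 89 (1987), 1–12.

[I] S. Illman, *Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group*, Math. Ann. 233 (1978), 199–220.

[KM] M. Kervaire and J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963), 504–537.

[Ma] J. Mather, *Notes on topological stability*, Bull. Amer. Math. Soc. 49 (2012), 475–506.

[O1] P. Ontaneda, *Normal smoothings for smooth cube manifolds*, arXiv:1406.1735.

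[O2] P. Ontaneda, *Normal smoothings for Charney–Davis strict hyperbolizations*, arXiv:1406.1737.

[O3] P. Ontaneda, *Riemannian hyperbolization*, Publ. Math. IHÉS 131 (2020), 1–72.

[S] S. Smale, *On the structure of manifolds*, Amer. J. Math. 84 (1962), 387–399.

[W] H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.
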